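\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\F{\mathbb F}
\def\PP{\mathcal P}
\def\one{\mathbf 1}
\def\d{\mathrm d}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\Var{\mathsf{Var}}
\def\Cov{\mathsf{Cov}}

\title{A short proof of the functional central limit theorems for Laguerre tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60D05, 60F17; Secondary 60G55}
\keywords{Poisson--Laguerre tessellations, extreme generators, void probabilities, functional central limit theorem}

\begin{document}

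\begin{abstract}
Bhattacharjee, Gusakova and Hirsch proved functional central limit theorems for the number and the total cell volume of the extreme generators in a Poisson--Laguerre tessellation. We give one short and elementary proof of both theorems, based on Poisson void probabilities. It needs no density for the mark law. It also lowers the required moment of the negative part of the marks from order $3d$ for the count, and more than $11d/2$ for the volume, to order $d$. Without this moment, the integrals defining the limiting covariance diverge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A Laguerre tessellation divides space among weighted generators, some of which may receive no cell at all. In the Poisson--Laguerre model \cite{LZ,GW}, the generators are the points of a marked Poisson process. To estimate the mark law $\F$ from the visible cells, van der Jagt, Jongbloed and Vittorietti \cite{JJV} use the generators that lie in their own cells. Such generators are called \emph{extreme}.

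Bhattacharjee, Gusakova and Hirsch \cite{BGH} considered the extreme generators in a growing window with marks at most $z$. Their main result \cite[Theorem 2.4]{BGH} states that the number of these generators and their total cell volume satisfy functional central limit theorems in $z$, on compact intervals where $\F$ has a bounded density. For a typical mark $H$, they assume $\E[H_-^{3d}]<\infty$ for the count and $\E[H_-^{m_0}]<\infty$ with some $m_0>11d/2$ for the volume. The present note offers the following.
\begin{enumerate}
\item We prove both theorems by a single argument. Its probabilistic inputs are the Mecke formula, Lyapunov's central limit theorem, Doob's inequality and a textbook criterion for weak convergence.
\item The only hypothesis on $\F$ in Theorem~\ref{thm:func} is $\E[H_-^d]<\infty$. Atoms are allowed, and the convergence holds for the uniform norm.
\item In Remark~\ref{rem:sharp}, we show that the limiting covariance is defined by convergent integrals only under this hypothesis.
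\end{enumerate}
The rates of convergence and the positivity of the variance in \cite[Theorems 2.1--2.3]{BGH} are not needed for the functional limit theorems, and we do not revisit them.

To our knowledge, the proof in \cite{BGH} is the only earlier one. It localizes cells by the cover times of \cite{BG} and obtains the finite-dimensional limits from region stabilization \cite{BM} and a Malliavin--Stein bound. Tightness is then derived from variance and fourth-cumulant estimates, separately for each statistic. For bounded marks, central limit theorems for Laguerre cell statistics were proved by stabilization in \cite{FPY}.

Two difficulties have to be overcome: a cell volume depends on a random region, and a very negative mark acts over a long distance. We remove the first by testing one location at a time. A generator is extreme and owns a given location precisely when a \emph{deterministic} union of two paraboloids contains no Poisson point. The cell volume is an integral of these void indicators, and the count is the same integral against a Dirac measure. The second difficulty matters mainly for tightness, where we condition on all generators with marks below the parameter interval. For a fixed test location, the conditional fluctuations have finite range and obey a maximal inequality for independent summands. The conditional mean is an integral with respect to $\F$ and is controlled by a variance. No mixed moments of higher order have to be computed.

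Several ingredients are borrowed. Computing moments of a volume by integrating indicators goes back to Robbins \cite{Robbins}, and to Gilbert \cite{Gilbert} for cells. The closest methodological precedent is the work of Hug, Last, Pawlas and Weil \cite{HLPW} on Boolean models of balls. Under the analogue of our moment condition, they expand a covariance in void probabilities and dominate it as we do in Section~\ref{sec:var}. Following \cite{HM}, they then obtain asymptotic normality from a finite-range approximation. The blocks in Section~\ref{sec:mult} are those of Bernstein \cite{Bernstein}. Lemma~\ref{lem:max} is a standard symmetrization argument; see \cite[Section 2.3 and Example 2.11.16]{vdVW} for the technique and for monotone processes.

Section~\ref{sec:mod} contains the definitions and the theorem, and Section~\ref{sec:pre} the void representation. Covariances are treated in Section~\ref{sec:var} and finite-dimensional distributions in Section~\ref{sec:mult}. Section~\ref{sec:tight} proves tightness and concludes the argument.

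\section{Model definition and main result}
\label{sec:mod}

\subsection{Geometric framework}
Let $d\ge1$. A generator is a point $x=(v,h)\in\R^d\times\R$ with location $v$ and mark $h$. Put $L(x,u):=\|u-v\|^2+h$ for $u\in\R^d$. The \emph{Laguerre cell} of $x$ relative to a locally finite configuration $\vp$ is
\[
C(x;\vp):=\{u\in\R^d: L(x,u)\le L(y,u)\text{ for all }y\in\vp\}.
\]
It does not depend on whether $x$ belongs to $\vp$. We call $x$ \emph{extreme} if $v\in C(x;\vp)$. We write $|\cdot|$ for Lebesgue measure, $B_r$ for the closed ball of radius $r$ about the origin, $B_\infty:=\R^d$ and $\kappa_d:=|B_1|$. Also, $h_\pm:=\max(\pm h,0)$.

\subsection{Poisson input}
Let $\F$ be a probability measure on $\R$ and let $H\sim\F$. Let $\PP$ be a Poisson process on $\R^d\times\R$ with intensity measure $\Q(\d v,\d h):=\d v\,\F(\d h)$. Then $\P(\PP(K)=0)=e^{-\Q(K)}$ for every Borel set $K$. The Mecke formula \cite[Theorem 4.4]{LP} states that, for measurable $f\ge0$,
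\[
\E\sum_{\substack{x_1,\dots,x_j\in\PP\\ \text{distinct}}}f(x_1,\dots,x_j,\PP)
=\int\E f(x_1,\dots,x_j,\PP+\delta_{x_1}+\dots+\delta_{x_j})\,\Q^j(\d x_1,\dots,\d x_j).
\]
We use it for $j=1$ and $j=2$.

\subsection{Empirical functionals}
Let $W\subseteq\R^d$ be a bounded Borel set with $|W|>0$, and put $W_n:=nW$. For $U\subseteq\R^d$, write $U^z:=U\times(-\infty,z]$. Throughout, $\xi$ is either of the two scores
\[
\xi(x;\vp):=\one\{v\in C(x;\vp)\}\quad\text{(count)},\qquad
\xi(x;\vp):=\one\{v\in C(x;\vp)\}\,|C(x;\vp)|\quad\text{(volume)}.
\]
With $\xi_x:=\xi(x;\PP)$, the processes of interest are
\[
G_n(z):=\sum_{x\in\PP\cap W_n^z}\xi_x,\qquad
\hat G_n(z):=\frac{G_n(z)-\E[G_n(z)]}{\sqrt{|W_n|}},\qquad z\in\R .
\]
In \cite{BGH}, the two versions of $\hat G_n$ are called $\hat G_{n,*}$ and $\hat G^{\mathsf V}_{n,*}$.

\subsection{Main result}
Writing $x=(0,h)$, define
\begin{equation}\label{eq:k}
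\begin{aligned}
k(z,z'):={}&\int_{-\infty}^{z\wedge z'}\E[\xi_x^2]\,\F(\d h)
+\int_{-\infty}^z\int_{(\R^d)^{z'}}\Cov(\xi_x,\xi_{x'})\,\Q(\d x')\,\F(\d h)\\
&-\int_{-\infty}^z\int_{(\R^d)^{z'}}\E\big[\xi_x\xi_{x'}-\xi(x;\PP+\delta_{x'})\,\xi(x';\PP+\delta_x)\big]\,\Q(\d x')\,\F(\d h).
\end{aligned}
\end{equation}
For a compact interval $I$, let $\ell^\infty(I)$ be the space of bounded functions on $I$ with the uniform norm, and let $\mathbb D(I)$ be the subspace of c\`adl\`ag functions.

\begin{theorem}[Functional CLT]\label{thm:func}
Assume that $\E[H_-^d]<\infty$, and let $I\subseteq\R$ be a compact interval. For both scores, the integrals in \eqref{eq:k} converge absolutely, and there is a centered Gaussian process $Z$ with covariance function $k$ and paths in $\mathbb D(I)$ such that
\[
\hat G_n\Rightarrow Z
\]
in $\ell^\infty(I)$ and in the Skorokhod topology on $\mathbb D(I)$. If $\F$ has no atoms in $I$, then $Z$ is almost surely continuous.
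\end{theorem}

As usual, weak convergence in $\ell^\infty(I)$ is defined through outer expectations \cite[Chapter 18]{vdV}.

\begin{remark}[The kernels]
For the volume, \eqref{eq:k} is the kernel $k^{\mathsf V}$ of \cite{BGH}. For the count, put $D(x):=\{y:L(y,v)<h\}$. The relations $x'\in D(x)$ and $x\in D(x')$ force $h'<h$ and $h<h'$, respectively, so they exclude each other. Hence, the last integrand in \eqref{eq:k} equals
\[
\P\big(\PP(D(x)\cup D(x'))=0\big)\big(\one\{x'\in D(x)\}+\one\{x\in D(x')\}\big).
\]
Translating the location of $x'$ to the origin in the second summand gives the two correction terms in the kernel $k$ of \cite{BGH}. Thus, Theorem~\ref{thm:func} contains both parts of \cite[Theorem 2.4]{BGH}.
\end{remark}

\section{Preliminary results}
\label{sec:pre}

From now on, we assume $\E[H_-^d]<\infty$. We fix $b\ge1$ so large that $\F([-b,b])>0$ and that $[-b,b]$ contains all levels $z$ under consideration. The symbol $\lesssim$ denotes an inequality up to a constant depending only on $d$, $\F$, $W$ and $b$.

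\subsection{Void representation}
For $x=(v,h)$ and $w\in\R^d$, let
\[
K(x,w):=\{y:L(y,v)<L(x,v)\}\cup\{y:L(y,v+w)<L(x,v+w)\}
\]
be the set of generators that would beat $x$ at $v$ or at $v+w$. By the definition of the cell, $\vp(K(x,w))=0$ if and only if both $v$ and $v+w$ belong to $C(x;\vp)$. Therefore,
\begin{equation}\label{eq:void}
\xi(x;\vp)=\int_{\R^d}\one\{\vp(K(x,w))=0\}\,\nu(\d w),
\end{equation}
where $\nu=\delta_0$ for the count and $\nu$ is Lebesgue measure for the volume. The two cases need not be distinguished any further. Note that $x\notin K(x,w)$, and that $K((v,h),w)$ is the spatial translate of $K((0,h),w)$ by $v$.

\subsection{Estimates for the void regions}
For $R\in[b,\infty]$, let $K^R(x,w)$ consist of the points of $K(x,w)$ with mark at least $-R$. With $c:=\kappa_d\F([-b,b])/2$, put
\[
\omega(h):=1+h_-^{d/2},\qquad
\alpha(h,w):=1+(h+\|w\|^2)_+^{d/2},\qquad
\theta(h,w):=\exp\big(-c\,(h+\|w\|^2-b)_+^{d/2}\big).
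\]
The moment assumption says that $\E[\omega(H)^2]<\infty$. The next lemma contains all the geometry we need.

\begin{lemma}[Size of the void regions]\label{lem:geo}
Let $x=(v,h)$ with $h\le b$, let $w\in\R^d$, and let $R\in[b,\infty]$.
\begin{enumerate}
\item[(i)] Every point of $K^R(x,w)$ has its location within distance $2\|w\|+2\sqrt R$ of $v$.
\item[(ii)] We have $e^{-\Q(K^R(x,w))/2}\le\theta(h,w)$.
\item[(iii)] For $g\in\R$, we have $|\{u:(u,g)\in K(x,w)\}|\lesssim\alpha(h,w)\,\omega(g)$. Consequently, $\Q(K(x,w))<\infty$ and, for $h'\le b$ and $w'\in\R^d$,
\[
\int_{\R^d}\Q\big(K(x,w)\cap K((u,h'),w')\big)\,\d u\lesssim\alpha(h,w)\,\alpha(h',w').
\]
\item[(iv)] We have $\int\theta(h,w)\,\alpha(h,w)\,\nu(\d w)\lesssim\omega(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t:=h+\|w\|^2$. The section of $K(x,w)$ at mark $g$ is the union of two open balls. One has center $v+w$ and radius $(t-g)_+^{1/2}$, and the other has center $v$ and radius $(h-g)_+^{1/2}\le(t-g)_+^{1/2}$.

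If $g\ge-R$, then $t-g\le\|w\|^2+2R$, which gives (i). Keeping only the first ball and the marks $g\in[-b,b]$ gives $\Q(K^R(x,w))\ge2c(t-b)_+^{d/2}$, which is (ii).

The first bound in (iii) follows from $(t-g)_+\le t_++g_-$. For the second, apply the identity $\int|S\cap(S'+u)|\,\d u=|S|\,|S'|$ to the two sections at mark $g$. Then integrate with respect to $\F(\d g)$ and use $\E[\omega(H)^2]<\infty$.

Finally, $\theta(h,w)\alpha(h,w)\lesssim(1+t_+)^{-d}$. This is at most one everywhere, and at most $(1+\|w\|^2/2)^{-d}$ outside the ball $\|w\|^2\le2h_-$. This proves (iv) for both choices of $\nu$.
\end{proof}

\section{Covariance asymptotics}
\label{sec:var}

We compute the covariances of $G_n$ and of its finite-range approximations at the same time. For a bounded Borel set $U\subseteq\R^d$ and $R\in[b,\infty]$, put
\[
G^R(U,z):=\sum_{x\in\PP\cap U^z}\int_{B_R}\one\{\PP(K^R(x,w))=0\}\,\nu(\d w).
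\]
By \eqref{eq:void}, $G_n(z)=G^\infty(W_n,z)$. The Mecke formula and Lemma~\ref{lem:geo}(ii) and (iv) give $\E[G^R(U,z)]\lesssim|U|\,\E[\omega(H)]<\infty$.

\begin{proposition}[Covariance asymptotics]\label{pr:cov}
The integrals in \eqref{eq:k} converge absolutely. Let $R_n,R_n'\in[b,\infty]$ tend to infinity, and let $U_n,U_n'\subseteq W_n$ be Borel sets with $|U_n|/|W_n|\to1$ and $|U_n'|/|W_n|\to1$. Then
\[
|W_n|^{-1}\Cov\big(G^{R_n}(U_n,z),G^{R_n'}(U_n',z')\big)\longrightarrow k(z,z').
\]
\end{proposition}

\begin{proof}
We suppress the index $n$ of $R,R',U,U'$. Write $x=(0,h)$, $x'=(u,h')$, $K=K^R(x,w)$ and $K'=K^{R'}(x',w')$. Abbreviate $\theta=\theta(h,w)$ and $\theta'=\theta(h',w')$, and likewise $\alpha$ and $\alpha'$. Define
\begin{align*}
\Gamma_0&:=e^{-\Q(K^R(x,w)\cup K^{R'}(x,w'))},\\
\Gamma_1&:=e^{-\Q(K\cup K')}-e^{-\Q(K)-\Q(K')},\\
\Gamma_2&:=e^{-\Q(K\cup K')}\one\{x'\in K\text{ or }x\in K'\}.
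\end{align*}
Split the product of the two sums into equal and distinct pairs of Poisson points. For a distinct pair, the Mecke formula produces the probability that $\PP+\delta_x+\delta_{x'}$ has no point in $K\cup K'$, which is $e^{-\Q(K\cup K')}-\Gamma_2$. Subtracting the product of the means and using translation invariance, we find that the covariance equals
\begin{equation}\label{eq:cov}
\begin{aligned}
&|U\cap U'|\int_{-\infty}^{z\wedge z'}\int_{B_R\times B_{R'}}\Gamma_0\,\nu^2(\d w,\d w')\,\F(\d h)\\
&\quad+\int_{-\infty}^z\int_{-\infty}^{z'}\int_{B_R\times B_{R'}}\int_{\R^d}|U\cap(U'-u)|\,(\Gamma_1-\Gamma_2)\,\d u\,\nu^2(\d w,\d w')\,\F(\d h')\,\F(\d h).
\end{aligned}
\end{equation}

We next find integrable majorants that do not depend on $R$ and $R'$. Since $\Q(K\cup K')\ge(\Q(K)+\Q(K'))/2$, Lemma~\ref{lem:geo}(ii) gives $e^{-\Q(K\cup K')}\le\theta\theta'$. In the same way, $\Gamma_0\le\theta(h,w)\theta(h,w')$. By Lemma~\ref{lem:geo}(iv), the integral of this bound over $w,w'$ is $\lesssim\omega(h)^2$, which is $\F$-integrable. Since $\Gamma_1=e^{-\Q(K\cup K')}(1-e^{-\Q(K\cap K')})$, both $\Gamma_1$ and $\Gamma_2$ lie between zero and
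\[
\theta\theta'\Big(\Q\big(K(x,w)\cap K(x',w')\big)+\one\{x'\in K(x,w)\}+\one\{x\in K(x',w')\}\Big).
\]
By Lemma~\ref{lem:geo}(iii), the integral of this expression over $u$ is
\[
\lesssim\theta\theta'\big(\alpha\alpha'+\alpha\,\omega(h')+\alpha'\omega(h)\big)\lesssim\theta\alpha\,\omega(h)\cdot\theta'\alpha'\omega(h').
\]
By Lemma~\ref{lem:geo}(iv), integration over $w,w'$ leaves at most a constant times $\omega(h)^2\omega(h')^2$, which is $\F\otimes\F$-integrable.

Now divide \eqref{eq:cov} by $|W_n|$. For fixed $u$, the ratio $|U\cap(U'-u)|/|W_n|$ lies in $[0,1]$. It tends to one, because $|W\cap(W-u/n)|\to|W|$ and $U,U'$ miss only a vanishing fraction of $W_n$. Each $\Gamma_j$ converges pointwise to its value at $R=R'=\infty$. By \eqref{eq:void}, the $\nu^2$-integrals of these limits are the three integrands in \eqref{eq:k}, in the same order. Dominated convergence proves both assertions.
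\end{proof}

\begin{remark}[Sharpness of the moment assumption]\label{rem:sharp}
Suppose that $\E[H_-^{d/2}]<\infty$ but $\E[H_-^d]=\infty$. Then $q(t):=\Q(D(0,t))=\kappa_d\E[(t-H)_+^{d/2}]$ is finite for all $t$, and $\F((-\infty,z])>0$ for all $z$. Take $R=R'=\infty$ and $z'=z$ above. For the count, $\Gamma_1\ge e^{-2q(z)}\Q(K\cap K')$ and
\[
\int\Q(K\cap K')\,\d u=\kappa_d^2\,\E\big[(h-H)_+^{d/2}(h'-H)_+^{d/2}\big]=\infty .
\]
Hence, the second integral in \eqref{eq:k} diverges. For the volume, $\Q(K(x,w))\le2q(0)$ whenever $h+\|w\|^2\le0$. Thus, $\E[\xi_x]\ge e^{-2q(0)}\kappa_dh_-^{d/2}$, and the first integral in \eqref{eq:k} diverges.
\end{remark}

\section{Multivariate CLT}
\label{sec:mult}

Proposition~\ref{pr:cov} allows us to replace $G_n$ by a sum of independent variables.

\begin{proposition}[Finite-dimensional convergence]\label{pr:fidi}
For any levels $z_1,\dots,z_p$, the vector $(\hat G_n(z_j))_{j\le p}$ converges in distribution to a centered Gaussian vector with covariance matrix $(k(z_i,z_j))_{i,j\le p}$.
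\end{proposition}

\begin{proof}
Put $R:=b+\log n$ and
\[
\Lambda_i:=(R^2+9R)\,i+[0,R^2]^d\quad(i\in\Z^d),\qquad U_n:=W_n\cap\bigcup_i\Lambda_i .
\]
The period of this pattern is $o(n)$, and the cubes fill the fraction $(R/(R+9))^d\to1$ of space. Hence, $|U_n|/|W_n|\to1$. Three applications of Proposition~\ref{pr:cov} give
\[
|W_n|^{-1}\Var\big(G_n(z)-G^R(U_n,z)\big)\longrightarrow k(z,z)-2k(z,z)+k(z,z)=0.
\]
It therefore suffices to prove the claim with $G_n(z)$ replaced by
\[
G^R(U_n,z)=\sum_iX_i(z),\qquad X_i(z):=G^R(W_n\cap\Lambda_i,z).
\]

By Lemma~\ref{lem:geo}(i), the process $X_i$ depends only on the Poisson points located within distance $4R$ of $\Lambda_i$. Distinct cubes are at distance at least $9R$, so the $X_i$ are independent. Moreover, $0\le X_i(z)\le\nu(B_R)\,\PP(\Lambda_i\times\R)$, where $\nu(B_R)\lesssim R^d$ and the last factor is Poisson with mean $R^{2d}$. Only $O(n^d)$ cubes meet $W_n$, and so
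\[
|W_n|^{-2}\sum_i\E\big[(X_i(z)-\E[X_i(z)])^4\big]\lesssim n^{-d}R^{12d}\longrightarrow0 .
\]
The normalized covariances of the sums converge to $k$ by Proposition~\ref{pr:cov}. Thus, for any linear combination of the $p$ coordinates, Lyapunov's theorem applies if the limiting variance is positive, and Chebyshev's inequality applies if it is zero. The Cram\'er--Wold device completes the proof.
\end{proof}

\section{Tightness: proof of Theorem~\ref{thm:func}}
\label{sec:tight}

We first state a bound on the oscillation of $\hat G_n$ and deduce the theorem from it. The bound is proved in Section~\ref{ss:osc}, using a maximal inequality from Section~\ref{ss:max}.

\begin{proposition}[Oscillation bound]\label{pr:osc}
Let $-b\le s<s'\le b$, and let $J$ be $(s,s')$ or $(s,s']$. For all $n\ge1$ and $\e\in(0,1]$,
\[
\P\Big(\sup_{z\in J}|\hat G_n(z)-\hat G_n(s)|>\e\Big)\lesssim\e^{-4}\,\F(J)\big(\F(J)+|W_n|^{-1}\big).
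\]
\end{proposition}

We use the following criterion \cite[Theorem 18.14]{vdV}. A sequence of processes with bounded paths converges weakly in $\ell^\infty(I)$ to a tight limit if two conditions hold. First, its finite-dimensional distributions converge. Second, for all $\e,\eta>0$, there is a finite partition of $I$ such that the outer probability of an oscillation of at least $\e$ on some part has limit superior at most $\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:func}]
Choose $b$ with $I\subseteq[-b,b]$, and let $\delta>0$. Successive quantiles of $\F$ give points $\min I=z_0<\dots<z_p=\max I$ such that each $J_j:=(z_{j-1},z_j)$ has $\F(J_j)\le\delta$. Since $\sum_j\F(J_j)\le1$, Proposition~\ref{pr:osc} yields
\begin{equation}\label{eq:osc}
\P\Big(\max_{j\le p}\sup_{z\in J_j}|\hat G_n(z)-\hat G_n(z_{j-1})|>\e\Big)\lesssim\e^{-4}\big(\delta+|W_n|^{-1}\big).
\end{equation}
For small $\delta$, the partition into the sets $[z_{j-1},z_j)$ and $\{z_p\}$ therefore satisfies the second condition of the criterion. The first is Proposition~\ref{pr:fidi}. Hence, $\hat G_n\Rightarrow Z$ in $\ell^\infty(I)$, where $Z$ is centered Gaussian with covariance function $k$.

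The paths of $\hat G_n$ lie in $\mathbb D(I)$, which is closed in $\ell^\infty(I)$, so the same holds for $Z$. Uniform convergence implies Skorokhod convergence. The continuous mapping theorem thus gives $\hat G_n\Rightarrow Z$ in the Skorokhod topology.

If $\F$ has no atoms in $I$, then \eqref{eq:osc} also holds with $J_j=(z_{j-1},z_j]$. The event in \eqref{eq:osc} then describes an open subset of $\ell^\infty(I)$ that contains every c\`adl\`ag function with a jump larger than $2\e$. By the portmanteau theorem, $Z$ has such a jump with probability $\lesssim\e^{-4}\delta$. Letting $\delta\to0$ and then $\e\to0$ shows that $Z$ is continuous.
\end{proof}

\subsection{A maximal inequality}
\label{ss:max}
For a measure $\mu$ on $\R$, write $\mu(z):=\mu((-\infty,z])$. All suprema below are taken over right-continuous functions, so they can be restricted to countable sets.

\begin{lemma}[Independent point processes]\label{lem:max}
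Let $\mu_1,\dots,\mu_N$ be independent finite point processes on $\R$, with multiple points allowed. Put $Y_i:=\mu_i(\R)$, and suppose that $\sum_i\E[Y_i^4]\le M$. Then
\[
\E\Big[\sup_z\Big|\sum_i\big(\mu_i(z)-\E[\mu_i(z)]\big)\Big|^4\Big]\le152\,(M^2+M).
\]
\end{lemma}

\begin{proof}
Let $\sigma_i$ be independent uniform signs, independent of the $\mu_i$. By Jensen's inequality, the left-hand side does not decrease if each $\E[\mu_i(z)]$ is replaced by $\mu_i'(z)$ for independent copies $\mu_i'$. The differences $\mu_i-\mu_i'$ are symmetric, so the left-hand side is at most $16\,\E[\sup_z|\sum_i\sigma_i\mu_i(z)|^4]$.

Independently of the signs, let $\zeta_i$ be a uniformly chosen point of $\mu_i$, with $\zeta_i:=0$ if $Y_i=0$. Given the signs and the point processes, $Y_i\one\{\zeta_i\le z\}$ has mean $\mu_i(z)$. By Jensen's inequality again, we may replace $\mu_i(z)$ by $Y_i\one\{\zeta_i\le z\}$.

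Now condition on all $Y_i$ and $\zeta_i$, and order the indices by increasing $\zeta_i$. Then every sum $\sum_i\sigma_iY_i\one\{\zeta_i\le z\}$ is a partial sum of the independent centered variables $\sigma_iY_i$. By Doob's inequality, the conditional fourth moment of the supremum is at most $(4/3)^4\cdot3(\sum_iY_i^2)^2$. Finally, $Y_i^2\le Y_i^4$ because $Y_i$ is an integer, and independence gives
\[
\E\Big[\Big(\sum_iY_i^2\Big)^2\Big]\le\Big(\sum_i\E[Y_i^2]\Big)^2+\sum_i\E[Y_i^4]\le M^2+M.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{pr:osc}}
\label{ss:osc}
Let $\PP^-$ and $\PP^+$ be the restrictions of $\PP$ to marks below $-b$ and to marks at least $-b$. They are independent, and $\PP^+(K(x,w))=\PP(K^b(x,w))$. For $w\in\R^d$ and $z\in J$, put
\[
N_w(z):=\sum_{x\in\PP\cap(W_n\times(s,z])}\one\{\PP(K(x,w))=0\}.
\]
By \eqref{eq:void}, $G_n(z)-G_n(s)=\int N_w(z)\,\nu(\d w)$. All points counted by $N_w$ belong to $\PP^+$, so the Mecke formula for $\PP^+$ gives
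\begin{equation}\label{eq:cond}
\bar N_w(z):=\E[N_w(z)\mid\PP^-]=\int_{W_n\times(s,z]}e^{-\Q(K^b(x,w))}\,\one\{\PP^-(K(x,w))=0\}\,\Q(\d x).
\end{equation}
Define
\[
S_w:=\sup_{z\in J}|N_w(z)-\bar N_w(z)|,\qquad T_w:=\sup_{z\in J}|\bar N_w(z)-\E[\bar N_w(z)]|.
\]
For $h\in J$, we have $\alpha(h,w)\lesssim(1+\|w\|)^d$ and $\theta(h,w)\le\vartheta(w):=\theta(-b,w)$. The function $\vartheta\le1$ decays faster than any power of $\|w\|$. We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable.

\begin{lemma}[Conditional fluctuation and conditional mean]\label{lem:ST}
With $m:=|W_n|\F(J)$, we have
\begin{enumerate}
\item[(i)] $\|S_w\|_4\lesssim(1+\|w\|)^d\,\vartheta(w)^{1/4}\,(m^2+m)^{1/4}$;
\item[(ii)] $\|T_w\|_2\lesssim(1+\|w\|)^d\,\vartheta(w)\,|W_n|^{1/2}\,\F(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr:osc}]
Put $S:=\int S_w\,\nu(\d w)$ and $T:=\int T_w\,\nu(\d w)$. Then
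\[
\sup_{z\in J}|\hat G_n(z)-\hat G_n(s)|\le|W_n|^{-1/2}(S+T).
\]
The bounds of Lemma~\ref{lem:ST} are $\nu$-integrable, so Minkowski's inequality gives $\E[S^4]\lesssim m^2+m$ and $\E[T^2]\lesssim|W_n|\F(J)^2$. By Markov's inequality, the probability in question is
\[
\lesssim\e^{-4}\big(\F(J)^2+|W_n|^{-1}\F(J)\big)+\e^{-2}\F(J)^2.
\]
Since $\e\le1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ST}]
(i) For $i\in\Z^d$, let $\Delta_i:=i+[0,1)^d$ and $E_i:=(\Delta_i\cap W_n)\times J$. Only finitely many $E_i$ are nonempty, $\Q(E_i)\le1$, and $\sum_i\Q(E_i)=m$. Let $\mu_i$ be the point process formed by the marks of those $x\in\PP\cap E_i$ for which $\PP(K(x,w))=0$. Then $N_w(z)=\sum_i\mu_i(z)$ for $z\in J$.

Condition on $\PP^-$. By Lemma~\ref{lem:geo}(i) with $R=b$, the process $\mu_i$ is now a function of the points of $\PP^+$ located within distance $r:=2\|w\|+2\sqrt b$ of $\Delta_i$. Put $\ell:=\lceil2r\rceil+2$. Distinct cubes whose indices agree modulo $\ell$ are more than $2r$ apart. Hence, within each of the $\ell^d\lesssim(1+\|w\|)^d$ residue classes of $\Z^d$, the $\mu_i$ are conditionally independent.

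The total mass $Y_i$ of $\mu_i$ satisfies
\[
Y_i^4\le\PP^+(E_i)^3\sum_{x\in\PP^+\cap E_i}\one\{\PP^+(K(x,w))=0\},
\]
and the right-hand side is independent of $\PP^-$. The Mecke formula, the Cauchy--Schwarz inequality and Lemma~\ref{lem:geo}(ii) give
\[
\E[Y_i^4\mid\PP^-]\le\int_{E_i}\E\big[(\PP^+(E_i)+1)^6\big]^{1/2}\,e^{-\Q(K^b(x,w))/2}\,\Q(\d x)\lesssim\vartheta(w)\,\Q(E_i).
\]
Thus, Lemma~\ref{lem:max} applies conditionally to each residue class, with a deterministic $M\lesssim\vartheta(w)m$. Since $\vartheta\le1$, we have $M^2+M\lesssim\vartheta(w)(m^2+m)$. Taking expectations and adding the $L^4$-norms of the $\ell^d$ classes proves (i).

(ii) For $h\in J$, put
\[
V_h:=\int_{W_n}\one\{\PP^-(K((v,h),w))=0\}\,\d v .
\]
The exponential in \eqref{eq:cond} does not depend on $v$ and is at most $\vartheta(w)$. Hence,
\[
T_w\le\vartheta(w)\int_J|V_h-\E[V_h]|\,\F(\d h).
\]
As in the estimate of $\Gamma_1$, the covariance of two void indicators of $\PP^-$ is at most the $\Q$-measure of the intersection of the two regions. Lemma~\ref{lem:geo}(iii) therefore yields
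\[
\Var(V_h)\le\int_{W_n}\int_{\R^d}\Q\big(K((v,h),w)\cap K((u,h),w)\big)\,\d u\,\d v\lesssim|W_n|\,(1+\|w\|)^{2d}.
\]
Minkowski's inequality for the integral over $J$ proves (ii).
\end{proof}

\end{document}
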